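\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\HS}{\mathrm{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGH}{\mathtt{d}_{\mathrm{GH}}}
\newcommand{\htau}{\hat\tau}

\title[The largest common subtree: a short proof]{A short proof of the limit theorem for the largest common subtree of two random trees}
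\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Largest common subtrees, Bienaym\'e--Galton--Watson trees, Horton--Strahler number, Brownian CRT}
\subjclass[2020]{60C05, 60J80, 05C05, 05C60}

\begin{document}

\begin{abstract}
Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir proved that the size of the largest common subtree of two independent critical Bienaym\'e trees with $n$ vertices, divided by $\sqrt n$, converges in law when one offspring distribution has a finite second moment and the other a finite $(2+\kappa)$th moment. We give a short, self-contained proof of this theorem under the same hypotheses. The main new observation is that the Horton--Strahler number of a common rooted subtree of two independent Bienaym\'e trees has a doubly exponential tail. This replaces the bootstrap in the original proof. A first-moment count of paths then shows directly that a common subtree has at most three long arms.
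\end{abstract}

\maketitle

\section{Introduction}

A \emph{common subtree} of two finite trees $t$ and $t'$ is a tree that embeds in each of them as a connected subgraph. We write $\LCS(t,t')$ for the largest number of vertices of such a tree. When $t$ and $t'$ are rooted, $\LCS^\bullet(t,t')$ is the same maximum over \emph{common rooted subtrees}, whose embeddings must send root to root. Embeddings need not respect any plane order. This paper gives a new proof of the following result of Angel, Atamanchuk, Brandenberger, Donderwinkel and Khanfir.

\begin{thm}[\cite{AABDK}]\label{thm:short}
Take two independent critical Bienaym\'e trees $\tau_n,\tau_n'$ conditioned to have $n$ vertices. Suppose that both offspring distributions have finite positive variance, and that one has a finite moment of some order greater than $2$. Then $n^{-1/2}\LCS(\tau_n,\tau_n')$ converges in law to a random variable with values in $(0,\infty)$.
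\end{thm}

Some notation is needed to identify the limit. Throughout, $\mu$ and $\mu'$ are probability measures on $\{0,1,2,\dots\}$ such that
\begin{equation}\label{eq:hyp}
\mu\text{ and }\mu'\text{ have mean }1\text{ and variances }\sigma^2,(\sigma')^2\in(0,\infty).
\end{equation}
In particular $\mu(0),\mu'(0)>0$. Let $\tau,\tau'$ be independent Bienaym\'e (Galton--Watson) trees with these offspring distributions, and let $\tau_n,\tau_n'$ be the same trees conditioned to have $n$ vertices. Whenever $\tau_n,\tau_n'$ appear, $n$ is restricted to values for which both conditionings make sense. Give trees their graph distance, and write $\lambda\cdot E$ for the metric space $E$ with distances multiplied by $\lambda$. Aldous's theorem \cite{Aldous93} (see also \cite{HM,LeGall}) states that
\begin{equation}\label{eq:CRT}
\big(n^{-1/2}\cdot\tau_n,\ n^{-1/2}\cdot\tau_n'\big)\xrightarrow[n\to\infty]{\mathrm d}\big(\tfrac2\sigma\cdot\sT,\ \tfrac2{\sigma'}\cdot\sT'\big)
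\end{equation}
for the Gromov--Hausdorff distance $\dGH$. Here $\sT,\sT'$ are independent Brownian continuum random trees, that is, compact real trees coded by standard Brownian excursions.

For compact metric spaces $(E,d)$ and $(E',d')$, let
\[
\Phi(E,E')=\sup\ \tfrac12\big(d(x_1,x_2)+d(x_2,x_3)+d(x_3,x_1)\big),
\]
where the supremum is over $x\in E^3$ and $x'\in (E')^3$ with $d(x_i,x_j)=d'(x_i',x_j')$ for all $i,j$. For real trees, this is the greatest length of a Y shape found in both.

Finally, the \emph{root-biased} tree $\tau_*$ has a root with $k$ children with probability $(k+1)\mu(k+1)$, and these children are the roots of independent copies of $\tau$. The tree $\tau_*'$ is built from $\mu'$ in the same way, independently of $\tau_*$. The precise statement is as follows.

\begin{thm}[\cite{AABDK}]\label{thm:main}
Suppose that \eqref{eq:hyp} holds and that $\sum_k k^{2+\kappa}\mu(k)<\infty$ for some $\kappa>0$. Then $c_{\mu,\mu'}:=\E[\LCS^\bullet(\tau_*,\tau_*')]$ is finite and, jointly with \eqref{eq:CRT},
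\[
\frac1{\sqrt n}\LCS(\tau_n,\tau_n')\xrightarrow[n\to\infty]{\mathrm d}c_{\mu,\mu'}\,\Phi\big(\tfrac2\sigma\cdot\sT,\tfrac2{\sigma'}\cdot\sT'\big).
\]
\end{thm}

Theorem~\ref{thm:short} follows, because $c_{\mu,\mu'}\ge1$ and, for two real trees, $\Phi$ lies between the smaller diameter and $3/2$ times that diameter.

\subsection{Discussion}

The original proof has three stages, in Sections 3, 4 and 5 of \cite{AABDK}. The first bounds common rooted subtrees by a bootstrap involving seven bad events and a big jumps principle. The second excludes four further configurations, and so reduces the problem to subtrees with a bounded number of leaves. The third passes to three leaves by a semicontinuity argument and by the absolute continuity of distances between branch-points of $\sT$.

In our proof, the first stage rests on one recursive inequality and one exponential moment. The second arrives at three leaves directly, so the third only needs the continuity of an explicit formula. No result of \cite{AABDK} is used. Apart from \eqref{eq:CRT}, the only outside inputs are the classical estimates for the size and height of $\tau$ stated in Proposition~\ref{prop:classical}.

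The moment of order $2+\kappa$ enters once, to rule out a vertex of $\tau_n$ with four large branches. It cannot simply be dropped, as shown in \cite[Appendix~A]{AABDK}.

\subsection{Outline and proof overview}\leavevmode

\medskip
{\bf Section~\ref{sec:prelim}:} Once a leaf is attached to its root, the probability of a Bienaym\'e tree depends only on its vertex degrees. As a result, the trees hanging off any path can be treated as independent copies of $\tau_*$, at a polynomial cost. The position of the root plays no further role.

\medskip
{\bf Section~\ref{sec:rooted}:} Let $p_s$ be the probability that $\tau$ and $\tau'$ have a common rooted subtree with Horton--Strahler number at least $s$. We show that $p_{s+1}\le Cp_s^{4/3}$, so that only Horton--Strahler numbers $O(\log\log n)$ matter. Each unit of this number can increase the size of a subtree by only a power of $\log n$. Hence $\LCS^\bullet(\tau,\tau')\le n^{o(1)}\sqrt{\#\tau\wedge\#\tau'}$ with overwhelming probability, for trees with at most $n$ vertices.

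\medskip
{\bf Section~\ref{sec:unrooted}:} By this bound, a vertex where a common subtree splits into three big parts splits both ambient trees into three parts of nearly linear size. Distances between such vertices differ in the two trees, so a common subtree is a Y with small trees attached. A Chernoff bound shows that these contribute $c_{\mu,\mu'}$ vertices per unit length.

\medskip
{\bf Section~\ref{sec:limit}:} We write $\Phi$ in a form that is visibly Lipschitz, and apply \eqref{eq:CRT}.

\subsection{Related work}

The closest work is \cite{AABDK}, and we keep its general plan. The following ideas come from there: bounding rooted subtrees first, defining a skeleton by the masses on the two sides of an edge, applying a truncated law of large numbers along paths, using that distances between branch-points do not repeat, and shortening the legs of a Y to prove continuity. Lemmas~\ref{lem:strahler} and~\ref{lem:tame} also have precursors in its bootstrap, which exploits two disjoint bad subtrees at one vertex and compares a sum of heights with its largest term. What is new here is the use of the Horton--Strahler number, which does away with the bootstrap, and the discrete reduction to three leaves.

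The Horton--Strahler number is surveyed in \cite{ELS}. Bounding the size of a tree by induction on this number is a standard device. For a single tree $\tau_n$, Brandenberger, Devroye and Reddad \cite{BDR} showed that it is asymptotic to $\frac12\log_2 n$ in probability, and they found growth of order $\log\log n$ for a $k$-ary variant. Khanfir \cite{Khanfir} treats infinite variance. Our Lemma~\ref{lem:path} is an unrooted form of the Many-to-One principle (see \cite{LPP}). The decomposition of an unrooted simply generated tree at a marked edge appears in work of Berzunza Ojeda and Janson \cite{BJ}, and paths of a given length in $\tau_n$ were counted by Devroye and Janson \cite{DJ}.

Largest common subtrees have also been studied for leaf-labelled binary trees \cite{Aldous22,BS} and for uniform attachment trees \cite{BKL}. In the latter model the size is at least $n^{0.83}$ with high probability.

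\section{Preliminaries}\label{sec:prelim}

We write $\#t$ for the number of vertices of a tree $t$, and $\Ht(t)$ for its height if it is rooted. Bienaym\'e trees are regarded as plane trees. The constants $a,C>0$ may change from line to line, and depend only on $\mu,\mu',\kappa$. A sequence is \emph{negligible} if it is $O(n^{-k})$ for every $k$. Every statement about $\tau$ in Sections~\ref{sec:prelim} and~\ref{sec:rooted} uses only \eqref{eq:hyp}, and so applies equally to $\tau'$.

\subsection{Size and height of critical Bienaym\'e trees}

\begin{prop}\label{prop:classical}
For all integers $m\ge1$:
\begin{enumerate}
\item[(a)] $\P(\#\tau=m)\le Cm^{-3/2}$, and $\P(\#\tau=m)\ge am^{-3/2}$ unless $\P(\#\tau=m)=0$;
\item[(b)] $am^{-1/2}\le\P(\#\tau>m)\le Cm^{-1/2}$;
\item[(c)] $\P(\Ht(\tau)\ge m)\le C/m$.
\end{enumerate}
\end{prop}

These bounds are classical. If $g$ is the greatest common divisor of the support of $\mu$, then $\tau$ is almost surely finite, $\#\tau\equiv1 \pmod g$, and $\P(\#\tau=m)\sim g(2\pi\sigma^2)^{-1/2}m^{-3/2}$ along such $m$; see \cite{Janson,Kolchin}. This gives (a) and (b). Part (c) follows from Kolmogorov's estimate $\P(\Ht(\tau)\ge m)\sim2/(\sigma^2m)$; see \cite{KNS}.

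Let $K$ be the number of children of the root of $\tau_*$. We will use that
\[
\E[K]=\sum_k k(k-1)\mu(k)=\sigma^2\qquad\text{and}\qquad\P(K\ge1)=1-\mu(1)>0.
\]

\subsection{Planted trees, and a Many-to-One principle for paths}

The \emph{planted tree} $\hat t$ is obtained from a plane tree $t$ by joining a new leaf $\partial$ to the root. A vertex with $k$ children in $t$ has degree $k+1$ in $\hat t$, so
\begin{equation}\label{eq:weight}
\mu(0)\,\P(\tau=t)=\prod_{v\in\hat t}\mu(\deg v-1).
\end{equation}
The \emph{branches at} a vertex $u$ are the components of $\hat t\setminus\{u\}$, each rooted at its vertex adjacent to $u$. In particular, $t$ is the branch at $\partial$, and every branch has at most $\#t$ vertices.

For $\ell\ge0$, an \emph{$\ell$-path} is a sequence $\gamma=(u_0,\dots,u_{\ell+1})$ of distinct vertices in which consecutive ones are adjacent. Its $\ell$ \emph{inner vertices} are $u_1,\dots,u_\ell$. Deleting the edges of $\gamma$ leaves trees $\gamma_0,\dots,\gamma_{\ell+1}$, rooted at $u_0,\dots,u_{\ell+1}$. The trees $\gamma_0$ and $\gamma_{\ell+1}$ are branches, and every branch arises in this way from a $0$-path. The \emph{side branches} of $\gamma$ are the branches at its inner vertices that are disjoint from $\gamma$. Equivalently, they are the subtrees above the children of the roots of $\gamma_1,\dots,\gamma_\ell$.

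The neighbours of each vertex of $\hat t$ are cyclically ordered. We make each $\gamma_i$ a plane tree by listing the children of a vertex in this order, starting after the neighbour that leads towards $u_0$ (after $u_1$, for $u_0$ itself).

\begin{lem}\label{lem:path}
Fix $\ell\ge0$. Let $\rho=(\rho_0,\dots,\rho_{\ell+1})$ be independent trees, with $\rho_0,\rho_{\ell+1}$ distributed as $\tau$ and $\rho_1,\dots,\rho_\ell$ as $\tau_*$, and put $\#\rho=\sum_i\#\rho_i$. For every $m\ge1$ and every function $F\ge0$,
\[
\E\Big[\I{\#\tau=m}\sum_{\gamma}F(\gamma_0,\dots,\gamma_{\ell+1})\Big]\le\frac{m+1}{\mu(0)}\,\E\big[F(\rho)\I{\#\rho=m+1}\big],
\]
where the sum is over the $\ell$-paths of $\htau$.
\end{lem}

\begin{proof}
Fix plane trees $t_0,\dots,t_{\ell+1}$ with $m+1$ vertices in total, and let $k_i$ be the number of children of the root of $t_i$. Consider the pairs $(t,\gamma)$, with $\gamma$ an $\ell$-path of $\hat t$, such that $\gamma_i=t_i$ for all $i$. Such a pair is determined by the position of $u_{i+1}$ among the $k_i$ children of $u_i$ for each $1\le i\le\ell$, together with the choice of $\partial$. So there are at most $(m+1)\prod_{i=1}^\ell(k_i+1)$ of them. For each one, $\deg u_i=k_i+2$ when $1\le i\le \ell$. By \eqref{eq:weight} and the definition of $\tau_*$,
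\[
\mu(0)\,\P(\tau=t)\prod_{i=1}^\ell(k_i+1)=\P\big(\rho=(t_0,\dots,t_{\ell+1})\big).
\]
Multiply by $F(t_0,\dots,t_{\ell+1})$ and sum.
\end{proof}

Write $F(\gamma)$ for $F(\gamma_0,\dots,\gamma_{\ell+1})$. Summing over $m\le n$, or dividing by $\P(\#\tau=n)\ge an^{-3/2}$, gives
\begin{align}
\E\Big[\I{\#\tau\le n}\sum_{\gamma\text{ in }\htau}F(\gamma)\Big]&\le Cn\,\E[F(\rho)],\label{eq:path-free}\\
\E\Big[\sum_{\gamma\text{ in }\htau_n}F(\gamma)\Big]&\le Cn^{5/2}\,\E\big[F(\rho)\I{\#\rho=n+1}\big].\label{eq:path-cond}
\end{align}
Let $\rho'$ be the analogue of $\rho$ for $\mu'$, independent of $\rho$. Applying \eqref{eq:path-cond} to each tree in turn gives
\begin{equation}\label{eq:path-two}
\E\Big[\sum_{\gamma\text{ in }\htau_n}\ \sum_{\gamma'\text{ in }\htau'_n}F(\gamma,\gamma')\Big]\le Cn^{5}\,\E[F(\rho,\rho')].
\end{equation}
All these sums are over $\ell$-paths, and the constants do not depend on $\ell$.

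\section{Common rooted subtrees of unconditioned trees}\label{sec:rooted}

For $n\ge3$, set
\[
\Lambda_n=(\log n)^5,\qquad s_n=\lceil8\log\log n\rceil,\qquad\omega_n=\Lambda_n^{s_n}.
\]
Note that $\omega_n=\exp(O((\log\log n)^2))=n^{o(1)}$. The result of this section is the following bound.

\begin{prop}\label{prop:rooted}
The probability that $\#\tau\vee\#\tau'\le n$ and $\LCS^\bullet(\tau,\tau')>\omega_n\sqrt{\#\tau\wedge\#\tau'}$ is negligible.
\end{prop}

We first use it to show that the constant in Theorem~\ref{thm:main} is finite.

\begin{cor}\label{cor:finite}
We have $c_{\mu,\mu'}<\infty$.
\end{cor}

\begin{proof}
Let $B_1,\dots,B_K$ be the subtrees above the children of the root of $\tau_*$, and let $V=\sum_i\sqrt{\#B_i}$. Define $K'$, $B_j'$ and $V'$ from $\tau_*'$ likewise. By subadditivity of $y\mapsto y^{3/4}$ and Proposition~\ref{prop:classical}(b), $\E[V^{3/4}]\le\sigma^2\E[(\#\tau)^{3/8}]<\infty$. The same holds for $V'$.

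Let $x$ be a large integer and $n=x^4$, so that $\omega_n\le x^{1/5}$. Since $K$ and $K'$ have finite means, a union bound with Propositions~\ref{prop:classical}(b) and~\ref{prop:rooted} shows that, with probability $1-O(x^{-2})$, all the $B_i$ and $B_j'$ have at most $n$ vertices and satisfy
\[
\LCS^\bullet(B_i,B_j')\le x^{1/5}\sqrt{\#B_i\wedge\#B_j'}.
\]
A common rooted subtree matches some of the $B_i$ with distinct $B_j'$, so on this event $\LCS^\bullet(\tau_*,\tau_*')\le1+x^{1/5}(V\wedge V')$. By independence and Markov's inequality,
\[
\P\big(\LCS^\bullet(\tau_*,\tau_*')>1+x\big)\le O(x^{-2})+\P(V>x^{4/5})\,\P(V'>x^{4/5})=O(x^{-6/5}),
\]
which is summable in $x$.
\end{proof}

\subsection{Induction on the Horton--Strahler number}

For a rooted tree $T$ and $v\in T$, let $T_v$ be the subtree formed by $v$ and its descendants. The \emph{Horton--Strahler number} $\HS(T)$ is $0$ if $T$ is a single vertex. Otherwise it is the maximum of $\HS(T_v)$ over the children $v$ of the root, increased by $1$ if at least two children attain this maximum.

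Proposition~\ref{prop:rooted} follows from two lemmas. The first concerns the pair of trees, and the second a single tree.

\begin{lem}\label{lem:strahler}
Let $p_s$ be the probability that $\tau$ and $\tau'$ have a common rooted subtree $T$ with $\HS(T)\ge s$. There is $s_0$ such that $p_s\le\exp(-(4/3)^{s-s_0})$ for all $s\ge s_0$.
\end{lem}

\begin{defn}
A planted tree is \emph{$n$-tame} if, for every $\ell\ge0$, every $\ell$-path $\gamma$ and every integer $1\le m\le n$,
\begin{equation}\label{eq:tame}
\ell+1+\sum_{B:\,\#B\le m}\sqrt{\#B}\ \le\ \Lambda_n\sqrt m\,(1+N).
\end{equation}
Here $B$ ranges over the side branches of $\gamma$, and $N$ is the number of side branches with more than $m$ vertices.
\end{defn}

\begin{lem}\label{lem:tame}
The probability that $\#\tau\le n$ and $\htau$ is not $n$-tame is negligible.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:rooted} using Lemmas~\ref{lem:strahler} and~\ref{lem:tame}]
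Suppose that $\#t\le n$ and that $\hat t$ is $n$-tame. We claim that if $B$ is a branch of $\hat t$ and $T$ is a subtree of $B$ containing its root, then
\begin{equation}\label{eq:induction}
\#T\le\Lambda_n^{\HS(T)+1}\sqrt{\#B}.
\end{equation}
We use induction on $\HS(T)$. Say that $B$ is a branch at $u_0$, with root $u_1$. Starting from $u_1$, move repeatedly to a child $v$ in $T$ that maximizes $\HS(T_v)$, until reaching a leaf $u_{\ell+1}$ of $T$. This defines an $\ell$-path $\gamma=(u_0,\dots,u_{\ell+1})$.

Let $T^1,\dots,T^k$ be the components of $T\setminus\{u_1,\dots,u_{\ell+1}\}$. By the choice of $\gamma$, each has $\HS(T^j)<\HS(T)$; in particular $k=0$ if $\HS(T)=0$. They are rooted subtrees of distinct side branches $B^1,\dots,B^k$ of $\gamma$. Every side branch of $\gamma$ lies in $B$, so \eqref{eq:tame} with $m=\#B$ holds with $N=0$. Together with the induction hypothesis, this gives
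\[
\#T=\ell+1+\sum_j\#T^j\le\Lambda_n^{\HS(T)}\Big(\ell+1+\sum_j\sqrt{\#B^j}\Big)\le\Lambda_n^{\HS(T)+1}\sqrt{\#B},
\]
which proves the claim.

Since $(4/3)^{s_n}\ge(\log n)^2$, Lemma~\ref{lem:strahler} shows that $p_{s_n}$ is negligible. Hence, outside an event of negligible probability, $\#\tau\vee\#\tau'\le n$ implies that $\htau$ and $\htau'$ are $n$-tame and that every common rooted subtree $T$ of $\tau$ and $\tau'$ has $\HS(T)+1\le s_n$. Now apply \eqref{eq:induction} with $B=\tau$ and with $B=\tau'$.
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:strahler}]
Let $T$ be a common rooted subtree with $\HS(T)\ge s+1$, and let $v$ be a deepest vertex with $\HS(T_v)\ge s+1$. Then $v$ has two children whose subtrees have Horton--Strahler number $s$. The images of $v$ in $\tau$ and $\tau'$ have the same height $j$.

Fix an integer $h\ge1$. If $j\ge h$, then both trees have height at least $h$, which has probability at most $Ch^{-2}$. For a given $j<h$, the expected number of ways to choose a vertex of $\tau$ at height $j$ and an ordered pair of distinct children of it is $\sum_kk(k-1)\mu(k)=\sigma^2$. In $\tau'$ it is $(\sigma')^2$. Given the two trees up to height $j+1$, the subtrees above the four chosen children are independent Bienaym\'e trees. Therefore
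\[
p_{s+1}\le Ch^{-2}+h\,\sigma^2(\sigma')^2p_s^2 .
\]
We may assume that $p_s>0$. Taking $h=\lceil p_s^{-2/3}\rceil$ gives $p_{s+1}\le Ap_s^{4/3}$ for a constant $A\ge1$, that is,
\[
A^3p_{s+1}\le(A^3p_s)^{4/3}.
\]
Since $\tau$ is almost surely finite, $p_s\to0$. Choose $s_0$ with $A^3p_{s_0}\le e^{-1}$ and iterate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Fix $1\le m\le n$ and put $\theta=m^{-1/2}(\log n)^{-2}$. For a tree $B$, let $f(B)=\theta\sqrt{\#B}$ if $\#B\le m$, and $f(B)=-1$ otherwise. Proposition~\ref{prop:classical}(a) gives $\E[\sqrt{\#\tau}\,\I{\#\tau\le m}]\le C\log n$. Using $e^z\le1+2z$ on $[0,1]$ and Proposition~\ref{prop:classical}(b), we get
\[
\E\big[e^{f(\tau)}\big]\le1+2C\theta\log n-\tfrac12\P(\#\tau>m)\le1-am^{-1/2}
\]
for large $n$, uniformly in $m$. Let $W$ be $\theta$ plus the sum of $f(B)$ over the subtrees $B$ above the children of the root of $\tau_*$. Again for large $n$, uniformly in $m$,
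\[
\E\big[e^W\big]\le e^\theta\big(1-\P(K\ge1)\,am^{-1/2}\big)\le1 .
\]
By Markov's inequality, a sum of $\ell$ independent copies of $W$ exceeds $(\log n)^2$ with probability at most $e^{-(\log n)^2}$, whatever the value of $\ell$.

Now apply \eqref{eq:path-free} and sum over $\ell,m\le n$. Outside an event of probability at most $Cn^3e^{-(\log n)^2}$, if $\#\tau\le n$ then every $\ell$-path of $\htau$ satisfies, for every $m\le n$,
\[
\theta\Big(\ell+\sum_{B:\,\#B\le m}\sqrt{\#B}\Big)-N\le(\log n)^2.
\]
The left side of \eqref{eq:tame} is then at most $1+(\log n)^4\sqrt m\,(1+N)$, so \eqref{eq:tame} holds for large $n$.
\end{proof}

\section{Conditioned trees, and reduction to common subtrees with three leaves}\label{sec:unrooted}

\subsection{Strategy}

A \emph{tripod} is a tree made of three paths, its \emph{legs}, which share one endpoint and are otherwise disjoint. Legs may have length zero. Let $\LCS_3(t,t')$ be the largest number of edges of a tripod that is a common subtree of $t$ and $t'$. In this section we abbreviate $c=c_{\mu,\mu'}$ and prove the following.

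\begin{thm}\label{thm:reduction}
Under the hypotheses of Theorem~\ref{thm:main},
\[
n^{-1/2}\big(\LCS(\htau_n,\htau_n')-c\,\LCS_3(\htau_n,\htau_n')\big)\longrightarrow0\quad\text{in probability.}
\]
\end{thm}

Decreasing $\kappa$ if necessary, assume that $\kappa\le1$. Set
\[
\eps=\kappa/20,\qquad M=\lfloor n^{1-\eps}\rfloor,\qquad D=10\Lambda_n\omega_n\sqrt M=n^{(1-\eps)/2+o(1)}.
\]
Call a tree \emph{large} if it has more than $M$ vertices. A \emph{hub} is a vertex with at least three large branches.

\begin{prop}\label{prop:good}
For every $\delta>0$, the following properties hold with probability tending to $1$.
\begin{enumerate}
\item[(G1)] The tree $\htau_n$ is $n$-tame, and $\LCS^\bullet(B,B')\le\omega_n\sqrt{\#B\wedge\#B'}$ for all branches $B$ of $\htau_n$ and $B'$ of $\htau_n'$.
\item[(G2)] No vertex of $\htau_n$ has four large branches. No integer $d\ge1$ is both the distance between two hubs of $\htau_n$ and the distance between two hubs of $\htau_n'$.
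\item[(G3)] For all $\ell\ge0$ and all $\ell$-paths $\gamma$ of $\htau_n$ and $\gamma'$ of $\htau_n'$,
\[
\Big|\sum_{i=1}^\ell\big(\LCS^\bullet(\gamma_i,\gamma_i')\wedge D\big)-c\ell\Big|\le\delta(\ell+\sqrt n).
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} using Proposition~\ref{prop:good}]
Assume (G1)--(G3), and write $L=\LCS_3(\htau_n,\htau_n')$. Consider a common tripod $R$, with $e(R)$ edges and with given embeddings into the two trees. Let $I(R)$ be the set of inner vertices of its legs. This set omits at most four vertices of $R$, and $e(R)-3\le\#I(R)\le e(R)$.

If $v$ is the $i$th inner vertex of a leg whose images are $\gamma$ and $\gamma'$, put $X_v=\LCS^\bullet(\gamma_i,\gamma_i')$. Let $\Sigma(R)=\sum_{v\in I(R)}(X_v\wedge D)$. Applying (G3) to each leg of positive length gives
\begin{equation}\label{eq:Sigma}
|\Sigma(R)-c\,e(R)|\le3c+\delta(L+3\sqrt n).
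\end{equation}
We will show that $\LCS(\htau_n,\htau_n')\ge\Sigma(R)$ for every $R$, and that $\LCS(\htau_n,\htau_n')\le\Sigma(R)+4D$ for some $R$. By \eqref{eq:Sigma}, it then follows that
\[
\big|\LCS(\htau_n,\htau_n')-cL\big|\le4D+3c+\delta(L+3\sqrt n).
\]
Now $D=o(\sqrt n)$, and $L/\sqrt n$ is tight by \eqref{eq:CRT}, because $L$ is at most $3/2$ times the diameter of $\htau_n$. As $\delta$ is arbitrary, this will prove the theorem.

\medskip\noindent\textbf{Lower bound.}
In each ambient tree, the trees hanging at the images of the vertices $v\in I(R)$ are pairwise disjoint, and meet the image of $R$ only at their roots. So we can attach to every $v\in I(R)$ a common rooted subtree with $X_v$ vertices. The result is a common subtree with at least $\Sigma(R)$ vertices.

\medskip\noindent\textbf{Upper bound.}
Let $T$ be a largest common subtree, with embeddings $\phi$ into $\htau_n$ and $\phi'$ into $\htau_n'$. Root $T$ at a centroid $r$, so that $\#T_v\le\#T/2$ for all $v\ne r$. Let $R$ be the subtree of $T$ with vertex set
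\[
\{r\}\cup\big\{v\in T:\#T_v>\omega_n\sqrt M\big\}.
\]

We first check that $R$ is a tripod. Deleting an edge of $R$ splits $T$ into two parts, each with more than $\omega_n\sqrt M$ vertices. Each part is a common rooted subtree of a branch of $\htau_n$ and a branch of $\htau_n'$, and by (G1) these branches are large. Thus, if $v$ has degree $j$ in $R$, then $\phi(v)$ and $\phi'(v)$ each have at least $j$ large branches. Embeddings between trees preserve distances. So (G2) shows that $R$ has maximum degree at most $3$ and at most one vertex of degree $3$, as required.

For $v\in R$, let $P_v$ be the component of $v$ after deleting the edges of $R$ from $T$. We claim that $\#P_v\le D$. The vertex $\phi(v)$ has at most three large branches. Apply \eqref{eq:tame} with $m=M$ to any $1$-path with inner vertex $\phi(v)$, and add the two branches that meet this path. This gives
\[
\sum_{\substack{B\text{ branch at }\phi(v)\\ \#B\le M}}\sqrt{\#B}\le4\Lambda_n\sqrt M+2\sqrt M\le6\Lambda_n\sqrt M,
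\]
a bound which is trivial if $\phi(v)$ is a leaf. Now $P_v$ consists of $v$ and the trees $T_w$ for the children $w\notin R$ of $v$. These trees embed in distinct branches at $\phi(v)$. At most three of them embed in large branches, and those have at most $\omega_n\sqrt M$ vertices each, since $w\notin R$. By (G1), any other one has at most $\omega_n\sqrt{\#B}$ vertices, where $B$ is its branch. Hence
\[
\#P_v\le1+3\omega_n\sqrt M+6\Lambda_n\omega_n\sqrt M\le D .
\]
For $v\in I(R)$ we also have $\#P_v\le X_v$, because $P_v$ is a common rooted subtree of the two trees that define $X_v$. Therefore $\#T=\sum_{v\in R}\#P_v\le\Sigma(R)+4D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:good}}

\begin{proof}[Proof of \textup{(G1)}]
The first assertion follows from Lemma~\ref{lem:tame}, since $\P(\#\tau=n)\ge an^{-3/2}$. For the second, recall that branches have at most $n$ vertices. By \eqref{eq:path-two} with $\ell=0$, the expected number of pairs of branches violating the bound is at most $Cn^5$ times the negligible probability in Proposition~\ref{prop:rooted}.
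\end{proof}

\begin{proof}[Proof of \textup{(G2)}]
Let $q=\P(\#\tau>M)\le CM^{-1/2}$, and let $\mathcal A$ be any set of $\ell$-tuples of trees. In the notation of Lemma~\ref{lem:path}, the event $\#\rho=n+1$ prescribes the size of $\rho_0$ once the other trees are given. So, by Proposition~\ref{prop:classical}(a), the conditional probability that $\#\rho=n+1$ and $\rho_0$ is large is at most $CM^{-3/2}$. The tree $\rho_{\ell+1}$ is large with probability $q$. Hence, by \eqref{eq:path-cond}, the probability that $\htau_n$ has an $\ell$-path with $\gamma_0,\gamma_{\ell+1}$ large and $(\gamma_1,\dots,\gamma_\ell)\in\mathcal A$ is at most
\begin{equation}\label{eq:ends}
Cn^{5/2}M^{-2}\,\P\big((\rho_1,\dots,\rho_\ell)\in\mathcal A\big).
\end{equation}

A vertex with four large branches yields a $1$-path with $\gamma_0,\gamma_2$ large and with two large side branches. The probability that two children of the root of $\tau_*$ have large subtrees is at most
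\[
\E\big[1\wedge(Kq)^2\big]\le q^{1+\kappa}\,\E\big[K^{1+\kappa}\big]\le q^{1+\kappa}\sum_kk^{2+\kappa}\mu(k)\le CM^{-(1+\kappa)/2}.
\]
By \eqref{eq:ends}, such a vertex exists with probability at most $Cn^{5/2}M^{-(5+\kappa)/2}\le Cn^{3\eps-\kappa/2}$, which tends to $0$.

Next, take two hubs at distance $d\ge1$. Each has at least two large branches that avoid the other. Extend the path between them by one edge at each end, into one of these branches. This gives a $(d+1)$-path with $\gamma_0,\gamma_{d+2}$ large and with a large side branch at each of $u_1$ and $u_{d+1}$. The probability that some child of the root of $\tau_*$ has a large subtree is at most $\sigma^2q$. By \eqref{eq:ends}, $\htau_n$ has two hubs at distance $d$ with probability at most
\[
Cn^{5/2}M^{-2}q^2\le Cn^{-1/2+3\eps}.
\]
This bound uses only \eqref{eq:hyp}, so it also holds for $\htau_n'$. By independence, the probability that some $d\le n^{1/2+\eps}$ occurs in both trees is at most $Cn^{-1/2+7\eps}$, which tends to $0$. Finally, by \eqref{eq:CRT}, the diameter of $\htau_n$ is at most $n^{1/2+\eps}$ with probability tending to $1$.
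\end{proof}

\begin{proof}[Proof of \textup{(G3)}]
Let $Z=\LCS^\bullet(\tau_*,\tau_*')\wedge D$ and $\theta=1/(D\log n)$. By Corollary~\ref{cor:finite}, $\E[Z]\to c$ and $\theta\,\E[Z^2]\le c/\log n\to0$. Since $e^z\le1+z+z^2$ for $|z|\le1$, for large $n$ we have
\[
\E\big[e^{\pm\theta Z}\big]\le\exp\big(\pm\theta\,\E[Z]+\theta^2\,\E[Z^2]\big)\le e^{\theta(\pm c+\delta)}.
\]
By Markov's inequality, independent copies $Z_1,\dots,Z_\ell$ of $Z$ satisfy
\[
\P\big(|Z_1+\dots+Z_\ell-c\ell|>\delta(\ell+\sqrt n)\big)\le2e^{-\delta\theta\sqrt n}.
\]
Summing \eqref{eq:path-two} over $\ell\le n$, we find that (G3) fails with probability at most $Cn^6e^{-\delta\theta\sqrt n}$. This tends to $0$ because $\theta\sqrt n=n^{\eps/2+o(1)}$.
\end{proof}

\begin{rmk}
The proof of (G1) uses only \eqref{eq:hyp}. Removing a leaf from a common subtree leaves a common rooted subtree of two branches. So finite variances alone imply that $\LCS(\tau_n,\tau_n')\le1+\omega_n\sqrt n$ with probability tending to $1$.
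\end{rmk}

\section{Scaling limit}\label{sec:limit}

\subsection{A Lipschitz formula for the longest common tripod}

For a triple $x=(x_1,x_2,x_3)$ in a metric space $(E,d)$ and $\{i,j,k\}=\{1,2,3\}$, let
\[
\alpha_i(x)=\tfrac12\big(d(x_i,x_j)+d(x_i,x_k)-d(x_j,x_k)\big).
\]
For compact metric spaces $E$ and $E'$, define
\[
\Psi(E,E')=\sup_{x\in E^3,\ x'\in(E')^3}\ \sum_{i=1}^3\alpha_i(x)\wedge\alpha_i(x').
\]
Clearly $\Psi(\lambda\cdot E,\lambda\cdot E')=\lambda\Psi(E,E')$ for $\lambda>0$.

\begin{lem}\label{lem:Psi}
We have $\Psi=\Phi$ for two compact real trees, and $\Psi=\LCS_3$ for two finite trees. For all compact metric spaces,
\[
|\Psi(E_1,E_1')-\Psi(E_2,E_2')|\le9\big(\dGH(E_1,E_2)+\dGH(E_1',E_2')\big).
\]
\end{lem}

\begin{proof}
In a real tree or a finite tree, a triple $x$ spans a tripod whose legs end at $x_1,x_2,x_3$ and have lengths $\alpha_1(x),\alpha_2(x),\alpha_3(x)$. Its total length is half the sum of the three mutual distances. Given $x$ and $x'$, shorten the $i$th leg of both tripods to length $\alpha_i(x)\wedge\alpha_i(x')$. This gives a common tripod of length $\sum_i\alpha_i(x)\wedge\alpha_i(x')$, whose tips have the same mutual distances in both trees. Conversely, two triples with the same mutual distances, such as the tips of a common tripod, have $\alpha_i(x)=\alpha_i(x')$ for all $i$. The two identities follow.

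Recall that $2\dGH(E_1,E_2)$ is the infimum of the distortions of correspondences between $E_1$ and $E_2$. Transporting a triple by a correspondence with distortion $\eta$ changes each of its distances by at most $\eta$, and so each $\alpha_i$ by at most $3\eta/2$. This gives the inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The constant $c_{\mu,\mu'}$ is finite by Corollary~\ref{cor:finite}. Planting adds one leaf to each tree. It therefore changes $\LCS$ by at most $2$, and moves each tree by at most $1$ in the distance $\dGH$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:Psi},
\[
n^{-1/2}\LCS(\tau_n,\tau_n')-c_{\mu,\mu'}\,\Psi\big(n^{-1/2}\cdot\tau_n,\ n^{-1/2}\cdot\tau_n'\big)\longrightarrow0\quad\text{in probability.}
\]
The function $\Psi$ is continuous, and it agrees with $\Phi$ at the limit in \eqref{eq:CRT}. The continuous mapping theorem and Slutsky's lemma now give the stated convergence, jointly with \eqref{eq:CRT}.\qed

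\section{Open problems}

A list of open problems is given in \cite[Section~6]{AABDK}. The present proof suggests two more.

\begin{enumerate}
\item How large can $n^{-1/2}\LCS(\tau_n,\tau_n')$ be under \eqref{eq:hyp} alone? For each $\beta<1/2$, it exceeds $(\log n)^\beta$ with high probability in an example from \cite{AABDK}. The remark at the end of Section~\ref{sec:unrooted} gives the upper bound $\exp(O((\log\log n)^2))$. Is there an upper bound by a power of $\log n$?
\item What is the true rate of decay of $p_s$ in Lemma~\ref{lem:strahler}? In particular, does $s^{-1}\log\log(1/p_s)$ converge, and does its limit depend on $\mu$ and $\mu'$?
\end{enumerate}

\end{document}
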